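# Approximate Equivalence Is Undecidable for Recursive Probabilistic Programs over Finite Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relational logics for probabilistic programs bound the distance between an implementation and its specification. For finite-state programs that print a stream of outputs, this distance can be computed to any precision. We show that recursion alone destroys this. There is a fixed finite-state specification for which no algorithm can tell whether a given recursive program is within distance $2^{-128}$ of it or at distance $1$. The programs have no variables, parameters, return values or inputs. It follows that every sound, effective proof system fails to prove any nontrivial bound for some of these programs whose true error is arbitrarily small. The proof places a hidden renewal process exactly at a detection threshold, where any ambiguity in a context-free grammar moves the distance to $1$. In contrast, we show that the distance between two recursive programs is computable when their outputs reveal the depth of the call stack.

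## 1 Introduction

A security or correctness proof for a randomized program often ends with a bound $\varepsilon$ on the advantage of any observer who tries to tell the program from an ideal one. Approxis [12] proves such bounds for higher-order stateful programs, and proves exact equivalences by letting $\varepsilon$ tend to zero. It is natural to ask for which programs such reasoning can be complete and automatic.

For finite-state stream generators, Chen and Kiefer [4] give an algorithm that computes the total variation distance to any precision. The standard next class is that of recursive programs over finite data, or probabilistic pushdown automata. Their termination probabilities and the probabilities of their $\omega$-regular properties are computable [7, 8]. Decidability of their exact equivalence is a long-standing open problem [9], but one might expect approximation to be easier. It is easy for programs that terminate almost surely, since finitely many outputs carry almost all the probability.

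We show that approximation is impossible for programs that keep producing output. This holds even if the specification is one fixed finite Markov chain and the observer only watches.

**Contributions.**

- We prove that the distance from a recursive program to a fixed finite-state specification cannot be approximated within any additive error below $1/2$ (Theorem 4.1).
- We deduce that every sound, effective logic for error bounds is incomplete on this fragment, and that the number of observations needed to expose a faulty program has no computable bound (Section 5).
- We extend the algorithm of [4] to visibly pushdown programs, whose stack depth is observable but whose stack contents and control state are hidden (Theorem 6.1).

We do not settle exact equivalence. Our reduction separates small distances from distance $1$, and it says nothing about deciding distance $0$.

**Outline.** Section 2 explains the argument informally, and Section 3 fixes definitions. Section 4 states the main theorem and gives the reduction. Section 5 draws its consequences, and Section 6 gives the algorithm. Section 7 proves the two lemmas behind the reduction. Sections 8 and 9 discuss related work and conclude.

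## 2 Key Ideas

### 2.1 A Hidden Clock

The specification prints independent *records* with law $P$. The implementation does the same, except that it occasionally plants a record with another law $Q$. Planting is possible only at the ticks of a clock that the observer cannot see.

Two nested recursive procedures give a clock with about $N^{1/4}$ ticks among the first $N$ records. Consider a rare set $B$ of records. The implementation first plants a member of $B$ after about $Q(B)^{-4}$ records. The specification first prints one by chance after about $P(B)^{-1}$ records. The observer therefore wins if $Q(B)^4/P(B)$ can be made arbitrarily large. This suggests that the decisive quantity is the moment

$$\sum_x Q(x)^{4/3}P(x)^{-1/3}.$$

### 2.2 Ambiguity at the Threshold

A record is a list of *fields*, and planted fields are generated by a grammar. The part of the moment that comes from records with $m$ fields is proportional to $R^m$, up to a polynomial factor. We choose the probabilities so that $R=1$ if the grammar is unambiguous and $R>1$ otherwise. A single ambiguous word, however long, thus causes exponential growth.

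The harder half is to show that the distance is small when $R=1$. There is no exponential margin to exploit. We build a polynomial margin into the specification, and use a multiscale estimate whose moment exponent decreases to $4/3$ as the records get longer.

## 3 Preliminaries

### 3.1 Probability Theory

For probability measures $\mu,\nu$ on infinite sequences over a countable alphabet, put

$$d(\mu,\nu)=\sup_E|\mu(E)-\nu(E)|,$$

where $E$ ranges over measurable sets. The total mass of the minimum $\mu\wedge\nu$ is $1-d(\mu,\nu)$. Let $d_n$ be the distance between the laws of the first $n$ entries. Since cylinders generate the $\sigma$-algebra, $d_n$ increases to $d$.

We use the following inequality of von Bahr and Esseen [2].

**Lemma 3.1.** *If $D_1,\dots,D_n$ are martingale differences and $1\le p\le2$, then $\mathbb E|\sum_iD_i|^p\le2\sum_i\mathbb E|D_i|^p$.*

### 3.2 Generators and Their Semantics

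A *generator* consists of a finite output alphabet and finitely many procedures, one of which is the main procedure. Each procedure has a rule

$$X\to[p_1]\,\beta_1\mid\dots\mid[p_l]\,\beta_l .$$

The $p_i$ are rational probabilities with sum $1$, and each $\beta_i$ is a word of letters and procedure names. A call of $X$ chooses $\beta_i$ with probability $p_i$ and runs it from left to right, printing letters and calling procedures. Generators are thus probabilistic pushdown automata with one control state.

All our generators print infinitely many letters almost surely. We identify a generator with the law of its output. A generator whose stack of pending symbols is bounded is *finite-state*, and its law is that of a finite labelled Markov chain.

### 3.3 Post's Correspondence Problem

An instance of the *modified correspondence problem* is a list of pairs $(g_i,h_i)_{0\le i\le k}$ of words over $\{0,1\}$, with $k\ge1$. A solution is a sequence $i_1,\dots,i_n\in\{1,\dots,k\}$, with $n\ge0$, such that

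$$g_0g_{i_1}\cdots g_{i_n}=h_0h_{i_1}\cdots h_{i_n}.$$

Solvability is recursively enumerable and undecidable [13].

## 4 An Inapproximability Theorem

**Theorem 4.1 (Inapproximability).** *There is a finite-state generator $\mathsf{Spec}$ with the following property. From an instance $I$ of the modified correspondence problem and a rational $\varepsilon\in(0,1)$, one can compute a generator $\mathsf{Impl}$ such that*

1. *if $I$ has no solution, then $d(\mathsf{Impl},\mathsf{Spec})\le\varepsilon$;*
2. *if $I$ has a solution, then $d(\mathsf{Impl},\mathsf{Spec})=1$.*

### 4.1 The Specification

Let $\Delta$ be an alphabet of sixteen letters that includes $0,1,2,3,4$ and a terminator $\diamond$. A *field* is a word over $\Delta$ whose last letter is its only occurrence of $\diamond$. A *record* is a word $x=v_1\cdots v_m\#$, where the $v_i$ are fields and $\#$ is a new letter. We write $m(x)=m$.

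The specification prints each record in ten hidden phases. For $1\le i\le10$, the rules are

$$
\begin{aligned}
\mathsf{Spec}&\to\mathsf{Rec}\ \mathsf{Spec},\qquad \mathsf{Rec}\to\mathsf{Ph}_1,\qquad \mathsf{Ph}_{11}\to\#,\\
\mathsf{Ph}_i&\to[\tfrac1{16}]\,\mathsf F_i\mid[\tfrac{15}{16}]\,\mathsf{Ph}_{i+1},\\
\mathsf F_i&\to[\tfrac1{16}]\,{\diamond}\,\mathsf{Ph}_i\mid[\tfrac1{16}]\,y\,\mathsf F_i\quad(y\in\Delta\setminus\{\diamond\}).
\end{aligned}
$$

This generator is finite-state. The number of fields in a record is a sum of ten independent geometric variables. The records are therefore independent, with law

$$P(v_1\cdots v_m\#)=c_0\binom{m+9}{9}\prod_{i=1}^m r(v_i),\qquad r(v)=16^{-|v|-1},\quad c_0=(\tfrac{15}{16})^{10}>\tfrac12 .$$

The binomial coefficient is the polynomial margin of Section 2.2.

### 4.2 The Planted Records

Fix an instance $I$. Choose $a\ge1$ such that $D=16^a\ge2k$. Give each $i\in\{1,\dots,D\}$ a distinct word $\langle i\rangle\in\{2,3\}^{4a}$.

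For $1\le t\le16$ we define a word $s_t$ and a map $\varphi_t$. Let $s_1=g_0$ and $s_2=h_0$, and for $t\ge3$ let $s_t$ consist of $t$ copies of the letter $4$. Let $\varphi_2(i)=h_i$, and let $\varphi_t(i)=g_i$ for $t\ne2$.

A *derivation* is a tuple $c=(t;i_1,\dots,i_n;j)$ with $n\ge0$, $1\le i_l\le k$ and $k<j\le D$. Its field and its cost are

$$\operatorname{enc}(c)=s_t\,\varphi_t(i_1)\cdots\varphi_t(i_n)\,\langle j\rangle\langle i_n\rangle\cdots\langle i_1\rangle\,\diamond,\qquad\kappa(c)=1+a(n+1).$$

The field determines $j,i_1,\dots,i_n$. It also determines $t$, except possibly between $t=1$ and $t=2$. Hence **$\operatorname{enc}$ is injective exactly when $I$ has no solution**. Moreover,

$$\sum_c16^{-\kappa(c)}=\sum_{n\ge0}\Big(\frac kD\Big)^n\frac{D-k}{D}=1.\tag{1}$$

Define

$$w(c)=8^{-\kappa(c)}2^{-|\operatorname{enc}(c)|-1},\qquad q(v)=\sum_{\operatorname{enc}(c)=v}w(c),\qquad z=\sum_vq(v).$$

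Since $|\operatorname{enc}(c)|\ge\kappa(c)+3$, equation (1) gives $z\le1/16$. The law of a planted record is

$$Q(v_1\cdots v_m\#)=(1-z)\prod_{i=1}^mq(v_i).$$

To sample this law, define the rational numbers

$$\lambda_{t,i}=2^{-7a-|\varphi_t(i)|},\qquad\lambda_t=\sum_{i=1}^k\lambda_{t,i}<1,\qquad z_t=\frac{2^{-5-7a-|s_t|}(D-k)}{1-\lambda_t}.$$

Then $w(c)=2^{-5-7a-|s_t|}\prod_l\lambda_{t,i_l}$, so $z=\sum_tz_t$ is rational too. Consider the rules

$$
\begin{aligned}
\mathsf{Plant}&\to[1-z]\,\#\mid[z_t]\,s_t\,\mathsf G_t\,{\diamond}\,\mathsf{Plant}&&(1\le t\le16),\\
\mathsf G_t&\to[\lambda_{t,i}]\,\varphi_t(i)\,\mathsf G_t\,\langle i\rangle\mid[\tfrac{1-\lambda_t}{D-k}]\,\langle j\rangle&&(1\le i\le k<j\le D).
\end{aligned}
$$

Each round of $\mathsf{Plant}$ performs derivation $c$ with probability $w(c)$. So $\mathsf{Plant}$ prints a record with law $Q$.

For $p>1$, put $R(p)=\sum_vq(v)^pr(v)^{1-p}$. The product forms of $P$ and $Q$ give

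$$\sum_{m(x)=m}Q(x)^pP(x)^{1-p}=(1-z)^p\left(c_0\binom{m+9}{9}\right)^{1-p}R(p)^m.\tag{2}$$

**Lemma 4.2.** *If $I$ has no solution, then $R(4/3)=1$. Otherwise $R(4/3)>1$.*

*Proof.* The powers of $2^{-|v|-1}$ cancel, and so

$$R(4/3)=\sum_v\Big(\sum_{\operatorname{enc}(c)=v}8^{-\kappa(c)}\Big)^{4/3}\ \ge\ \sum_c16^{-\kappa(c)}=1.$$

Since $(x+y)^{4/3}>x^{4/3}+y^{4/3}$ for $x,y>0$, equality holds exactly when $\operatorname{enc}$ is injective. ∎

### 4.3 The Implementation

Put

$$\Lambda=\max_t|s_t|+\max_{t,i}|\varphi_t(i)|+4a+2,\qquad\eta=\frac1{10\Lambda},\qquad\theta=\frac{\varepsilon\eta}{10^6}.$$

The implementation uses $\mathsf{Rec}$ and $\mathsf{Plant}$ together with the following rules.

$$
\begin{aligned}
\mathsf{Impl}&\to\mathsf B'\ \mathsf{Impl},&\mathsf{Rec}'&\to[1-\theta]\,\mathsf{Rec}\mid[\theta]\,\mathsf{Plant},\\
\mathsf A&\to[\tfrac12]\,\mathsf{Rec}\mid[\tfrac12]\,\mathsf A\,\mathsf A,&\mathsf A'&\to[\tfrac12]\,\mathsf{Rec}'\mid[\tfrac12]\,\mathsf A\,\mathsf A',\\
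\mathsf B&\to[\tfrac12]\,\mathsf A\mid[\tfrac12]\,\mathsf B\,\mathsf B,&\mathsf B'&\to[\tfrac12]\,\mathsf A'\mid[\tfrac12]\,\mathsf B\,\mathsf B'.
\end{aligned}
$$

Let $f_A(s)$ and $f_B(s)$, for $s\in[0,1]$, be the generating functions of the number of records printed by terminating calls of $\mathsf A$ and $\mathsf B$. They are at most $1$, and they satisfy $2f_A=s+f_A^2$ and $2f_B=f_A+f_B^2$. Hence

$$f_A(s)=1-(1-s)^{1/2},\qquad f_B(s)=1-(1-s)^{1/4}.$$

Setting $s=1$ shows that both procedures terminate almost surely. The procedure $\mathsf B'$ behaves like $\mathsf B$, except that its last record comes from $\mathsf{Rec}'$.

The law of $\mathsf{Impl}$ can therefore be described as follows. Draw a renewal set $\tau=\{0=\tau_0<\tau_1<\cdots\}$ whose independent gaps have generating function $f_B$. Given $\tau$, draw records $x_1,x_2,\dots$ independently. The record $x_n$ has law $(1-\theta)P+\theta Q$ if $n\in\tau$, and law $P$ otherwise. The letter stream and the record stream determine each other, so we may compute distances on record streams.

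Theorem 4.1 is the conjunction of the next two lemmas, which are proved in Section 7.

**Lemma 4.3 (Detection).** *If $I$ has a solution, then $d(\mathsf{Impl},\mathsf{Spec})=1$.*

**Lemma 4.4 (Concealment).** *If $I$ has no solution, then $d(\mathsf{Impl},\mathsf{Spec})\le\varepsilon$.*

## 5 Consequences for Approximate Reasoning

In an ML-like language, a generator can be written as an oracle that keeps its stack private and returns one letter per call. The supremum of the advantages of adversaries with black-box access to this oracle is $d$. A bound on $d$ is thus a security statement like those in [12], with an error that does not depend on the number of queries.

**Corollary 5.1.** *For no $c<1/2$ is there an algorithm that computes $d(G,\mathsf{Spec})$ within additive error $c$ for every generator $G$.*

*Proof.* With $\varepsilon<1-2c$, such an algorithm would separate the two cases of Theorem 4.1. ∎

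The constant is optimal, since the answer $1/2$ always has error at most $1/2$.

**Corollary 5.2 (Incompleteness).** *Consider any sound proof system whose provable judgments $d(G,\mathsf{Spec})\le c$, with $c$ rational, are recursively enumerable. For every rational $\varepsilon\in(0,1)$ there is a generator within distance $\varepsilon$ of $\mathsf{Spec}$ for which the system proves no bound $c<1$.*

*Proof.* Otherwise $I$ would be unsolvable exactly when some bound below $1$ is provable for $\mathsf{Impl}$. Unsolvability would then be recursively enumerable, and hence decidable. ∎

This applies to any sound program logic implemented in a proof assistant. For a Turing-complete language such incompleteness is expected. Here it occurs for procedures that have no data at all. It does not conflict with relative completeness, which assumes an oracle for the assertion language.

**Corollary 5.3.** *There is no total computable function $N$ such that $d(G,\mathsf{Spec})=1$ implies $d_{N(G)}(G,\mathsf{Spec})\ge1/2$, where $d_n$ refers to the first $n$ letters.*

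*Proof.* We can approximate $d_n$ by enumerating finite executions until those that have printed $n$ letters carry almost all the probability. With $\varepsilon=1/4$, approximating $d_{N(\mathsf{Impl})}$ would decide $I$. ∎

## 6 Visible Recursion

The reduction hides its clock in the depth of the call stack. We now show that revealing the depth makes the distance computable.

Fix a partition $\Sigma=\Sigma_{+1}\sqcup\Sigma_0\sqcup\Sigma_{-1}$ of a finite alphabet. A *visibly pushdown generator* (cf. [1]) has finitely many control states and stack symbols. A *head* is a pair of a state and a top symbol. Each head has a finitely supported rational distribution over moves. A move prints a letter of some $\Sigma_i$, changes the state, and replaces the top symbol by $1+i$ symbols. The generator starts with one stack symbol and almost surely never empties its stack. Labelled Markov chains are the case $\Sigma=\Sigma_0$.

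**Theorem 6.1.** *Given two visibly pushdown generators over the same partition and a rational $\varepsilon>0$, one can compute their distance within $\varepsilon$.*

*Proof.* Let $\mu,\nu$ be their laws, and write $d=d(\mu,\nu)$. The rational numbers $d_n$ are computable and increase to $d$. It suffices to enumerate upper bounds whose infimum is $d$. We work in the disjoint union of the two generators, and let $H$ be its set of heads.

*Blocks.* Call a word *balanced* if its total height change is zero and no prefix has negative height change. A *block* is either a letter of $\Sigma_0\cup\Sigma_{+1}$, or a word $cwr$ with $c\in\Sigma_{+1}$, $w$ balanced and $r\in\Sigma_{-1}$. An infinite word whose height never falls below its initial value factors uniquely into blocks. The boundaries are exactly the times after which the height never falls below its current value.

For a block or balanced word $b$, let $M_b(h,h')$ be the probability of printing $b$ and reaching head $h'$, starting from head $h$ with a one-symbol stack. Let $e(h)$ be the probability of never emptying that stack. The entries of $e$ are computable real algebraic numbers, because termination probabilities form the least nonnegative solution of an explicit polynomial system [7, 8].

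A symbol that lies below the top at a block boundary is never read again. Hence a row vector $x\in\mathbb R^H$ defines a signed measure $\mu_x$ on block sequences by

$$\mu_x(\text{first blocks are }b_1,\dots,b_k)=xM_{b_1}\cdots M_{b_k}e.$$

The laws $\mu,\nu$ correspond to the unit vectors $x_0,y_0$ of the two initial heads.

*A computable seminorm.* The matrix $M_{cwr}$ is an explicit linear function of $M_w$. So the span of the $M_w$, for $w$ balanced, is the least space that contains the identity and the $M_b$ for $b\in\Sigma_0$, and is closed under products and these linear functions. It is computable by saturation. We can then compute the span of all block matrices, and the least subspace $O\subseteq\mathbb R^H$ that contains $e$ and is invariant under them.

We have $\mu_x=0$ exactly when $x\perp O$. Define

$$|x|_*=\min\{\|x'\|_1:x'-x\perp O\}.$$

This is computable on algebraic vectors by linear programming. Write $\|\mu_x\|$ for the variation norm. Both $\|\mu_x\|$ and $|x|_*$ are norms on the finite-dimensional space $\mathbb R^H/O^\perp$. Since each $e(h)\le1$, there is a constant $K$ with

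$$\|\mu_x\|\le|x|_*\le K\|\mu_x\|.\tag{3}$$

The algorithm does not need to know $K$.

*Upper bounds.* For a sequence $u=(b_1,\dots,b_k)$ of blocks, put $M_u=M_{b_1}\cdots M_{b_k}$, $\alpha_u=x_0M_ue$ and $\beta_u=y_0M_ue$. We consider only those $u$ with $\alpha_u,\beta_u>0$. Define

$$\zeta_u=\frac{x_0M_u}{\alpha_u}-\frac{y_0M_u}{\beta_u},\qquad c_u=\min(\alpha_u,\beta_u)\max\big(0,\,1-\tfrac12|\zeta_u|_*\big).$$

The two conditional laws given $u$ are at distance $\frac12\|\mu_{\zeta_u}\|$. By (3), $\mu\wedge\nu$ gives the cylinder of $u$ mass at least $c_u$. So every finite set $F$ of sequences of the same length yields a computable bound $d\le1-\sum_{u\in F}c_u$.

*Convergence.* Let $f,g$ be the densities of $\mu,\nu$ with respect to $\rho=\mu+\nu$. Let $f_k,g_k$ be their conditional expectations given the first $k$ blocks. Comparing both conditional densities with the constant $1/\rho(u)$ gives

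$$\min(\alpha_u,\beta_u)\,\|\mu_{\zeta_u}\|\le\int_u\big(|f-f_k|+|g-g_k|\big)\,d\rho.$$

Also $\sum_{|u|=k}\min(\alpha_u,\beta_u)\ge1-d$. By (3),

$$\sum_{|u|=k}c_u\ \ge\ 1-d-\frac K2\int\big(|f-f_k|+|g-g_k|\big)\,d\rho.$$

The integral tends to zero by martingale convergence. So the upper bounds have infimum $d$. ∎

## 7 Soundness of the Reduction

We return to the notation of Section 4.

### 7.1 The Clock

Put $u_n=\Pr[n\in\tau]$ and $S(p)=\sum_{n\ge1}u_n^p$.

**Lemma 7.1.** *For $4/3<p\le2$ and positive integers $l,N$:*

1. $S(p)\le\dfrac{4}{3(p-4/3)}$;
2. $\sum_{0<n<N}(u_nu_{N-n})^p\le2\,(2u_N)^pS(p)$;
3. $\Pr[\tau_l>N]\le2lN^{-1/4}$.

*Proof.* We have $\sum_nu_ns^n=1/(1-f_B(s))=(1-s)^{-1/4}$. Hence

$$u_n=\prod_{i=1}^n\Big(1-\frac3{4i}\Big)\le(n+1)^{-3/4}.$$

Comparison with an integral proves the first claim.

The sequence $u_n$ decreases, and

$$\frac{u_{\lceil N/2\rceil}}{u_N}\le\prod_{\lceil N/2\rceil<i\le N}\frac{i}{i-1}\le2.$$

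In each term of the second sum, the factor with the larger index is therefore at most $2u_N$. Each value of the smaller index occurs at most twice. This proves the second claim.

For the third, put $s=1-1/N$. On the event $\tau_l>N$ we have $1-s^{\tau_l}\ge1/2$. Also $\mathbb E[1-s^{\tau_l}]=1-(1-N^{-1/4})^l\le lN^{-1/4}$. Markov's inequality finishes the proof. ∎

### 7.2 Detection

*Proof of Lemma 4.3.* By Lemma 4.2 there is a finite set $F$ of fields, on which $q$ is positive, such that

$$R_F=\sum_{v\in F}q(v)^{4/3}r(v)^{-1/3}>1.$$

Group the records that consist of $m$ fields from $F$ by how often each field occurs. There are at most $(m+1)^{|F|}$ classes. On each class $B$, both $P$ and $Q$ are constant, so

$$Q(B)^{4/3}P(B)^{-1/3}=\sum_{x\in B}Q(x)^{4/3}P(x)^{-1/3}.$$

As in (2), the sum over all classes is $(1-z)^{4/3}\big(c_0\binom{m+9}{9}\big)^{-1/3}R_F^m$. This grows exponentially in $m$, while the number of classes grows polynomially. So there are finite sets $B$ of records for which $Q(B)^4/P(B)$ is arbitrarily large.

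Given an integer $t\ge1$, choose $B$ with $P(B)/Q(B)^4\le\theta^4/(16t^9)$. Put

$$l=\Big\lceil\frac{t}{\theta Q(B)}\Big\rceil\le\frac{2t}{\theta Q(B)},\qquad N=(tl)^4.$$

Let $E$ be the event that one of the first $N$ records lies in $B$. Under $\mathsf{Spec}$ it has probability at most $NP(B)\le1/t$.

Under $\mathsf{Impl}$, the event fails only if $\tau_l>N$ or none of $x_{\tau_1},\dots,x_{\tau_l}$ lies in $B$. By Lemma 7.1, this has probability at most

$$2/t+(1-\theta Q(B))^l\le3/t.$$

So the distance is at least $1-4/t$ for every $t$. ∎

These distinguishers only search a finite prefix for finitely many patterns. The bound in Lemma 4.4, by contrast, holds against all observers.

### 7.3 A Multiscale Estimate

Let $L=Q/P$ and $\ell=1+\theta(L-1)$. Then $\ell$ is the density, relative to $P$, of a record printed at a tick. From now on, expectations and norms refer to independent records with law $P$, except that $\mathbb E_\tau$ averages over the clock.

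Let $T_0$ be the set of all records, and let $T_j=\{x:m(x)\ge2^{j-1}\}$ for $j\ge1$. For $j\ge-1$, let $\mathcal G_j$ be the partition of the records into the cell $T_{j+1}$ and singletons. Define

$$\ell_j=\mathbb E[\ell\mid\mathcal G_j],\qquad\delta_j=\ell_j-\ell_{j-1}\quad(j\ge0).$$

Then $\ell_{-1}=1$ and $\mathbb E[\delta_j\mid\mathcal G_{j-1}]=0$. For each $x$ we have $\ell_j(x)=\ell(x)$ once $j$ is large.

**Lemma 7.2.** *Let $2\ge p_0\ge p_1\ge\cdots$ all exceed $4/3$. Put $\sigma_j=\|\delta_j\|_{p_j}S(p_j)^{1/p_j}$ and $\sigma=\sum_j\sigma_j$. If $\sigma\le1/32$, then $d(\mathsf{Impl},\mathsf{Spec})\le4\sigma$.*

*Proof.* Fix a horizon $N$. For $0\le s<t\le N$, and for $0\le s\le N$ respectively, define

$$U_j(s,t)=\mathbb E_\tau\Big[\mathbf 1_{t-s\in\tau}\prod_{\substack{s<n<t\\n-s\in\tau}}\ell_j(x_n)\Big],\qquad Z_j(s)=\mathbb E_\tau\Big[\prod_{\substack{s<n\le N\\n-s\in\tau}}\ell_j(x_n)\Big].$$

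Thus $U_{-1}(s,t)=u_{t-s}$ and $Z_{-1}(s)=1$.

Substitute $\ell_j=\ell_{j-1}+\delta_j$, expand the products, and group the terms by the first position at which $\delta_j$ is chosen. The renewal property gives

$$
\begin{aligned}
U_j(s,t)&=U_{j-1}(s,t)+\sum_{s<n<t}U_{j-1}(s,n)\,\delta_j(x_n)\,U_j(n,t),\\
Z_j(s)&=Z_{j-1}(s)+\sum_{s<n\le N}U_{j-1}(s,n)\,\delta_j(x_n)\,Z_j(n).
\end{aligned}\tag{4}
$$

The three factors of each summand depend on disjoint sets of records, so they are independent.

The summands are also martingale differences when $n$ runs downwards. To see this, first reveal the $\mathcal G_{j-1}$-cell of every record, and then reveal $x_N,x_{N-1},\dots$ in turn. Just before $x_n$ is revealed, the two outer factors are known and $\delta_j(x_n)$ has conditional mean zero. So Lemma 3.1 applies to both sums in (4).

Put $\bar\sigma_j=\sum_{0\le i\le j}\sigma_i$. We claim that

$$\|U_j(s,t)\|_{p_j}\le(1+32\bar\sigma_j)\,u_{t-s}\le2u_{t-s}.\tag{5}$$

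We use induction on $j$ and, within it, on $t-s$. The case $j=-1$ holds for every exponent. Write $p=p_j$. The bounds for $j-1$ also hold in the $p$-norm, because the exponents do not increase. By Lemmas 3.1 and 7.1, the first sum in (4) has $p$-norm at most

$$2\cdot4\,\|\delta_j\|_p\Big(\sum_{s<n<t}(u_{n-s}u_{t-n})^p\Big)^{1/p}\le32\,\sigma_j\,u_{t-s}.$$

The triangle inequality now gives (5).

Next we claim that $\|Z_j(s)-1\|_{p_j}\le8\bar\sigma_j$, which implies $\|Z_j(s)\|_{p_j}\le2$. We use induction on $j$ and, within it, downward induction on $s$. By Lemma 3.1 and (5), the second sum in (4) has $p$-norm at most

$$2\cdot4\,\|\delta_j\|_p\,S(p)^{1/p}=8\sigma_j.$$

This proves the claim.

As $j\to\infty$, the variable $Z_j(0)$ converges pointwise to the density $Z$ of the first $N$ records of $\mathsf{Impl}$ relative to $\mathsf{Spec}$. Fatou's lemma gives $d_N=\frac12\mathbb E|Z-1|\le4\sigma$. Finally, let $N\to\infty$. ∎

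### 7.4 Concealment

*Proof of Lemma 4.4.* Put $p_j=4/3+\eta2^{-j}$. We bound the numbers $\sigma_j$ of Lemma 7.2.

*Moments of one field.* Since $I$ has no solution, $\operatorname{enc}$ is injective. Draw a derivation $c=(t;i_1,\dots,i_n;j')$ with probability $16^{-\kappa(c)}$, as (1) permits. Put $v=\operatorname{enc}(c)$ and $X=(q(v)/r(v))^\eta$. Then

$$R(p_j)=\mathbb E_c\big[X^{2^{-j}}\big].$$

We have $q(v)/r(v)=8^{|v|+1-\kappa(c)}\le8^{\Lambda(n+1)}$. Since $8^{1/10}<4/3$, it follows that $X\le(4/3)^{n+1}$. Also $\Pr[n\ge l]=(k/D)^l\le2^{-l}$. Hence

$$\mathbb E_c[X]\le\sum_{n\ge0}2^{-n-1}(4/3)^{n+1}=2.$$

Jensen's inequality gives $R(p_j)\le2^{2^{-j}}$. In particular, $R(p_j)^m\le2$ for $m\le2^j$.

*Moments of one scale.* We have $\binom{m+9}9\ge(m+1)^9/9!$ and $(9!)^{1/3}<72$. We also have $c_0>1/2$ and $1/3\le p_j-1\le1$. So (2) gives, for $m<2^j$,

$$\mathbb E\big[L^{p_j}\mathbf 1_{m(x)=m}\big]\le288\,(m+1)^{-3}.$$

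Let $L_j=\mathbb E[L\mid\mathcal G_j]$. On $T_j\setminus T_{j+1}$ it equals $L$. By the last bound, this set contributes at most $1152\cdot4^{-j}$ to $\mathbb E[L_j^{p_j}]$.

For the cell $T_{j+1}$ we have

$$Q(T_{j+1})=z^{2^j}\le16^{-2^j}\le P(T_{j+1}).$$

The last inequality holds because the first phase of $\mathsf{Rec}$ alone prints at least $2^j$ fields with probability $16^{-2^j}$. So $L_j\le1$ on this cell, and the cell contributes at most $Q(T_{j+1})\le4^{-j}$. Altogether,

$$\mathbb E\big[L_j^{p_j}\mathbf 1_{T_j}\big]\le1153\cdot4^{-j}.$$

The difference $L_j-L_{j-1}$ vanishes outside $T_j$. On $T_j$, the function $L_{j-1}$ is the average of $L_j$. Therefore

$$\|\delta_j\|_{p_j}\le2\theta\,(1153\cdot4^{-j})^{1/p_j}.$$

*Summing the scales.* Lemma 7.1 gives $S(p_j)\le\frac43\,2^j/\eta$. Since $1/2\le1/p_j\le1$,

$$\sigma_j\le2\theta\Big(\frac{1538}{\eta}\,2^{-j}\Big)^{1/p_j}\le\frac{3076\,\theta}{\eta}\,2^{-j/2}.$$

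Thus $\sigma\le11000\,\theta/\eta=0.011\,\varepsilon<1/32$. Lemma 7.2 gives $d(\mathsf{Impl},\mathsf{Spec})\le4\sigma\le\varepsilon$. ∎

This completes the proof of Theorem 4.1.

## 8 Related Work

**Approximate Relational Logics.** Our question is prompted by Approxis [12], which treats error bounds as separation-logic resources. Corollary 5.2 does not depend on its rules. It limits every effective method for proving upper bounds on distance.

**Distances Between Probabilistic Systems.** The closest work is that of Chen and Kiefer [4]. They show that the distance between finite labelled Markov chains is approximable, and that distance $1$ is decidable in polynomial time. Theorem 4.1 shows that both problems become unsolvable when one side may use recursion.

Theorem 6.1 adapts their method of converging lower and upper bounds. Its convergence step is a form of the merging theorem of Blackwell and Dubins [3]. The decomposition of pushdown runs at their minima is standard [7].

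For finite words, Kiefer [14] proves that comparing the distance of two finite chains with a threshold is undecidable, although the distance is approximable. De la Higuera, Scicluna and Nederhof [6] study distances between probabilistic grammars on finite words. Undecidability with a gap is known for the maximal acceptance probability of a probabilistic automaton [5]. There the input word is chosen freely, whereas our programs take no input.

**Exact Equivalence.** Equivalence of probabilistic pushdown automata is interreducible with multiplicity equivalence of context-free grammars [9]. For finite words, it is decidable in the visibly pushdown case [15]. Our encoding in Section 4.2 is a weighted version of the classical reduction from Post's problem to grammar ambiguity [13].

**Hidden Renewal Processes.** Perturbing independent samples at unobserved renewal times is the random coin tossing model of Harris and Keane [11]. Levin, Pemantle and Peres [18] showed that detectability in this model has a phase transition. The density $Z$ is the partition function of a disordered pinning model [10].

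Lacoin and Sohier [17] identified the critical moment exponent $1/(1-\alpha)$ for heavy-tailed disorder and renewal exponent $\alpha$. Our $4/3$ is the case $\alpha=1/4$. Lacoin [16] showed that disorder with a pure power tail at this exponent is relevant, which indicates why a margin is needed.

Expanding partition functions in centred variables is a standard technique in that literature. We proved Lemma 7.2 in full because the reduction needs explicit constants at the critical exponent. To our knowledge, the use of this threshold to encode an undecidable problem is new.

## 9 Conclusion

For stream generators over finite data, recursion makes the distance to a fixed finite-state specification inapproximable. If the outputs of both programs reveal their stack depth, the distance is computable.

Three questions remain. The first is exact equivalence. The second is whether the specification can be a stream of fair coin flips, since our proof uses the hidden phases of $\mathsf{Spec}$ for its polynomial margin. The third is whether the distance is computable when every procedure other than the main loop has finite expected running time, which excludes our clock.
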